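\documentclass[11pt,oneside]{amsart}
\usepackage{amsmath,amssymb,geometry}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\B}{\mathcal B}
\newcommand{\A}[1]{{\bf (#1)}}
\newcommand{\Tr}{\operatorname{Tr}}
\newtheorem{theo}{Theorem}
\newtheorem{lemme}{Lemma}
\newtheorem{coro}{Corollary}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Stationary Gaussian Couplings on Arbitrary Frequency Sets]{Sharp Estimates for the Stationary Gaussian Approximation of a White Noise on Arbitrary Frequency Sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine how closely an i.i.d.\ field on $\Z^d$ can be coupled with Gaussian white noise, in a translation invariant way, when the error is measured on prescribed sets of frequencies. Suppose that the first non-Gaussian moment has order $r$ and that some moment of order larger than $2r-2$ is finite. Given any nested family of symmetric frequency sets, we construct one coupling whose error has energy at most $Kt^{r-1}$ on each member of measure $t$. The constant depends neither on the family nor on the dimension, lattice distributions are allowed, and the exponent is optimal. We deduce the exact order of the stationary Wasserstein distance between a low-pass linear field and its Gaussian counterpart. We also find the optimal uniform order, at low rates, of the information lost by using non-Gaussian inputs in a channel with intersymbol interference.
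\end{abstract}

\keywords{Stationary coupling, Gaussian approximation, linear process, relative entropy, transport inequality, intersymbol interference}
\maketitle

\section{Introduction}

\subsection{Setting}
This article deals with the Gaussian approximation of an i.i.d.\ real field $X=(X_k)_{k\in\Z^d}$, whose marginal law $\mu$ is centered and has unit variance. Let $Y=(Y_k)_{k\in\Z^d}$ be i.i.d.\ standard Gaussian. A \emph{stationary coupling} is a translation invariant joint law for $(X,Y)$. Under such a law, the error $Z:=X-Y$ satisfies $\E|\sum_k a_kZ_k|^2\le 4\sum_k a_k^2$. It therefore has an even spectral density $f$ on $\T^d=(-\frac12,\frac12]^d$, with $0\le f\le4$, and
\begin{equation}\label{SPEC}
\E\Big|\sum_k a_kX_k-\sum_ka_kY_k\Big|^2=\int_{\T^d}|\widehat a|^2f,\qquad \widehat a(\omega):=\sum_ka_ke^{-2\pi i k\cdot\omega},\quad a\in\ell^2(\Z^d).
\end{equation}

Unless $\mu$ is Gaussian, the total error $\int f=\E Z_0^2$ is bounded away from zero. A linear statistic, however, only sees $f$ where $|\widehat a|$ is large. The problem is thus to find how far the error can be driven out of a given set of frequencies. For an even Borel weight $w:\T^d\to[0,+\infty]$, we want to estimate
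\begin{equation}\label{COST}
\varrho(w):=\inf\int_{\T^d}wf,
\end{equation}
where the infimum runs over all stationary couplings.

For $w=|\widehat a|^2$, this is the quadratic $\bar\varrho$ distance of Gray, Neuhoff and Shields \cite{GNS} between the linear fields $a*X$ and $a*Y$. Indeed, a stationary coupling of the filtered fields lifts to one of $(X,Y)$ by drawing $X$ and $Y$ independently from their conditional laws. Non-integrable weights correspond to iterated partial sums, or to solutions of elliptic equations with a random source. The distance $\bar\varrho$ is explicit for two Gaussian processes \cite{GNS,Zo} and for the special pairs constructed by R\"uschendorf and Sei \cite{RS}. To our knowledge, its order of magnitude between a non-Gaussian linear field and the Gaussian field with the same spectrum has remained unknown, even for random signs in dimension one.

We bound \eqref{COST} for every weight, in terms of the measures of its level sets alone. The bound is attained, up to a constant, by every weight which decreases away from the origin.

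\subsection{Assumptions and Related Results}
\subsection*{Hypotheses}
The first condition is used for upper bounds and the second one for lower bounds.
\begin{trivlist}
\item[\A{M${}_\beta$}] We have $\beta>1$ and $\E|X_0|^p<+\infty$ for some $p>2\beta$. Moreover, $\E X_0^l=\E Y_0^l$ for all positive integers $l<\beta+1$.
\smallskip
\item[\A{N${}_r$}] We have $\E|X_0|^r<+\infty$, and $r\ge3$ is the smallest integer such that $\E X_0^r\ne\E Y_0^r$.
\end{trivlist}

\begin{remark}
Under \A{N${}_r$}, condition \A{M${}_{r-1}$} only asks for a moment of order larger than $2r-2$. Symmetric random signs satisfy \A{N${}_4$} and \A{M${}_3$}. We never assume that $\mu$ has a density or satisfies Cram\'er's condition.
\end{remark}

The classical way to couple many linear statistics at once is the theorem of Koml\'os, Major and Tusn\'ady \cite{KMT}. We recall it for comparison only.

\begin{theo}[KMT]\label{KMT}
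Let $d=1$ and assume that $\mu$ has an exponential moment. For every $n\ge2$ there is a coupling such that
$$\P\Big[\max_{j\le n}|Z_1+\dots+Z_j|\ge C\log n+x\Big]\le Ce^{-x/C},\qquad x\ge0,$$
where $C$ depends only on $\mu$.
\end{theo}

Extensions to vectors and to fields are due to Zaitsev \cite{Za} and Rio \cite{Ri93}. For weights $a_k=n^{-1/2}\varphi(k/n)$, with $\varphi$ smooth and compactly supported, Theorem \ref{KMT} and a summation by parts bound \eqref{SPEC} by $C(\log n)^2/n$. This bound does not improve when more moments of $\mu$ are Gaussian.

For the single sum $n^{-1/2}(X_1+\dots+X_n)$, Rio \cite{Ri09} obtained a mean square error $O(1/n)$. This cannot be improved for a lattice law, whatever its moments. Faster rates under moment matching were proved by Bobkov \cite{Bo18} under Cram\'er's condition, and by Fathi \cite{Fa} and Laha and Austern \cite{LA} through higher order Stein kernels. See also Cattaneo, Masini and Underwood \cite{CMU} for higher order couplings of a single random vector. Klartag and Sodin \cite{KS} showed that suitable unequal weights remove the lattice obstruction in the Kolmogorov distance. These results concern one statistic at a time and do not provide a stationary coupling.

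Our problem has a counterpart in information theory. When $X$ is filtered and observed in Gaussian noise, the information rate is explicit for Gaussian inputs, but not for discrete ones. Lower bounds based on decision feedback go back to Shamai, Ozarow and Wyner \cite{SOW} and to Shamai and Laroia \cite{SL}; see also Jeong and Moon \cite{JM}. Shamai and Laroia conjectured a bound which depends on the channel only through its Gaussian rate. Carmon and Shamai \cite{CS} disproved their conjecture by an expansion at low signal-to-noise ratio for a fixed channel. Yoo and Cho \cite{YC} studied binary inputs in the limit of vanishing bandwidth. We prove a bound which does depend only on the Gaussian rate, and whose order at low rates is optimal.

Section \ref{MAIN} contains the statements. The entropy estimate on which they rest is proved in Section \ref{ENT}, and the coupling is built in Section \ref{COUP}. Lower bounds occupy Section \ref{LOW} and applications Section \ref{APP}.

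\subsection{Notations}
We write $|A|$ for the Lebesgue measure of $A\subset\T^d$, and $\B_\varepsilon:=\{\omega:|\omega|_\infty<\varepsilon\}$ for $0<\varepsilon\le\frac12$. We set $\Lambda_n:=\{1,\dots,n\}^d$. The letters $K,C$ denote constants whose value may change. In Sections \ref{ENT} and \ref{COUP} they depend only on $(\mu,\beta,p)$, as do the constants implied by $O(\cdot)$. A subscript indicates a further dependence.

Differential entropy, relative entropy and mutual information are denoted by $h(\cdot)$, $H(\cdot|\cdot)$ and $I(\cdot\,;\cdot)$. For a centered random vector $U$ with invertible covariance, and a centered Gaussian vector $U^*$ with the same covariance, we set
$$D(U):=H(U|U^*)=h(U^*)-h(U).$$
This quantity is invariant under invertible linear maps. The $l$-th cumulant of a real random variable $\xi$ is $\kappa_l(\xi)$.

\section{Main results}\label{MAIN}

\subsection{Result of Gaussian approximation on frequency sets}

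\begin{theo}\label{UP}
Assume \A{M${}_\beta$}. There exists $K=K(\mu,\beta,p)$ with the following property. For every $d\ge1$ and every even Borel function $w:\T^d\to[0,+\infty]$, there is a stationary coupling such that
\begin{equation}\label{LEVEL}
\forall\lambda\ge0,\qquad\int_{\{w>\lambda\}}f\le K\,|\{w>\lambda\}|^\beta .
\end{equation}
In particular, $\displaystyle\varrho(w)\le K\int_0^{+\infty}|\{w>\lambda\}|^\beta\,d\lambda$.
\end{theo}

The level sets of $w$ need not have any regularity. Both parts of \A{M${}_\beta$} are needed, as the next result shows.

\begin{theo}[Optimality]\label{DOWN}
Consider any stationary coupling on $\Z^d$.
\begin{trivlist}
\item[$(a)$] Under \A{N${}_r$}, there is $c=c(\mu,d)>0$ such that $\int_{\B_\varepsilon}f\ge c\,|\B_\varepsilon|^{r-1}$ for all $\varepsilon\in(0,\frac12]$.
\item[$(b)$] If $\beta>1$ and $\int_{\B_\varepsilon}f=O(|\B_\varepsilon|^\beta)$ as $\varepsilon\to0$, then $\E|X_0|^q<+\infty$ for every $q\in(0,2\beta)$.
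\end{trivlist}
\end{theo}

\begin{coro}[Exact order of the cost]\label{EXACT}
Assume \A{N${}_r$} and \A{M${}_{r-1}$}. If $w$ is a non-increasing function of $|\omega|_\infty$, then
$$c\int_0^{+\infty}|\{w>\lambda\}|^{r-1}d\lambda\ \le\ \varrho(w)\ \le\ K\int_0^{+\infty}|\{w>\lambda\}|^{r-1}d\lambda,$$
where $c,K>0$ do not depend on $w$.
\end{coro}
\begin{proof}
Each level set of positive measure agrees, up to a null set, with some $\B_\varepsilon$. Integrate in $\lambda$ the bounds of Theorems \ref{UP} and \ref{DOWN}$(a)$.
\end{proof}

\begin{remark}[On the scope of the results]
These are mean square estimates, and they do not contain the maximal inequality of Theorem \ref{KMT}. For a weight which is not monotone we only claim the upper bound. The endpoint $p=2\beta$ is not treated.
\end{remark}

\subsection{A non-asymptotic entropy bound}
Theorem \ref{UP} comes from a finite dimensional statement in which translation invariance plays no role. Given a positive definite $N\times N$ matrix $\Sigma$, define for $1\le j\le N+1$
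$$Q_j(b):=\sum_{k=j}^Nb_k^2+\langle b,\Sigma b\rangle,\qquad b\in\R^N.$$
For $s>0$, we introduce the following \emph{prediction condition}.
\begin{trivlist}
\item[\A{P${}_s$}] For all $b\in\R^N$ and $1\le k\le N$, we have $b_k^2\le s\,Q_{k+1}(b)$.
\end{trivlist}

\begin{theo}\label{ENTROPY}
Assume \A{M${}_\beta$}. Let $X\in\R^N$ have i.i.d.\ coordinates with law $\mu$, and let $\Xi\sim\mathcal N(0,\Sigma)$ be independent of $X$. If $\Sigma$ satisfies \A{P${}_s$}, then
$$D(X+\Xi)\le KNs^\beta,\qquad K=K(\mu,\beta,p).$$
\end{theo}

No lower bound on the spectrum of $\Sigma$ enters this estimate. This is essential, because the noise will have to be very small on the frequencies that we want to preserve.

\subsection{Information rates}
Let $a\in\ell^2(\Z^d)$ be a real filter with $\widehat a$ bounded, and let $W$ be a standard Gaussian white noise independent of $X$. Set
$$\mathcal I(a):=\liminf_n n^{-d}\,I\big(X\mathbf 1_{\Lambda_n}\,;\,a*(X\mathbf 1_{\Lambda_n})+W\big),\qquad \mathcal C(a):=\frac12\int_{\T^d}\log(1+|\widehat a|^2).$$
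The second quantity is the information rate for Gaussian inputs.

\begin{theo}[Uniform gap to the Gaussian rate]\label{RATE}
\leavevmode
\begin{trivlist}
\item[$(a)$] Under \A{M${}_\beta$}, there is $K=K(\mu,\beta,p)$ such that, for all $d$ and all such filters,
$$0\le\mathcal C(a)-\mathcal I(a)\le K\,\mathcal C(a)^\beta.$$
\item[$(b)$] Under \A{N${}_r$}, the moving averages $a^L:=L^{-1}\mathbf 1_{\{0,\dots,L-1\}}$ on $\Z$ satisfy $\mathcal C(a^L)\to0$ and, for some $c>0$ and all large $L$,
$$\mathcal C(a^L)-\mathcal I(a^L)\ge c\,\mathcal C(a^L)^{r-1}.$$
\end{trivlist}
\end{theo}

\begin{remark}
For symmetric signs the optimal uniform order of the gap is therefore $\mathcal C^3$. The expression proposed in \cite{SL} equals $\mathcal C-O(\mathcal C^4)$ in this case, by the expansion recalled in \cite[Section II]{CS}. It thus underestimates the worst gap by a full power of $\mathcal C$.
\end{remark}

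\section{Proof of the entropy bound (Theorem \ref{ENTROPY})}\label{ENT}

\subsection{Strategy}
Identify $Q_j$ with its matrix, and put $s_k:=(Q_{k+1}^{-1})_{kk}=\max_{b\ne0}b_k^2/Q_{k+1}(b)\le s$. Since $Q_k$ is a rank one perturbation of $Q_{k+1}$, we have $\det Q_k=(1+s_k)\det Q_{k+1}$. Hence
\begin{equation}\label{DET}
\mathcal G(\Sigma):=\frac12\log\det(\mathrm{Id}+\Sigma^{-1})=\frac12\sum_{k=1}^N\log(1+s_k)\le\frac{Ns}2.
\end{equation}
From $I(X;X+\Xi)=h(X+\Xi)-h(\Xi)$ we also get
\begin{equation}\label{GAP}
D(X+\Xi)=\mathcal G(\Sigma)-I(X;X+\Xi).
\end{equation}
In particular $D(X+\Xi)\le Ns/2$, which proves the theorem when $s$ exceeds a fixed constant. In the rest of this section, $s$ is assumed to be small enough in terms of $(\mu,\beta,p)$.

We bound the mutual information from below by revealing the inputs one at a time, and by keeping a single linear statistic of the output at each step. This is the decision feedback argument of \cite{SOW,CDEF,SL}. It produces a difference of two scalar entropies, which we estimate by an Edgeworth expansion, in the manner of Bobkov, Chistyakov and G\"otze \cite{BCG}.

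The difficulty is that the Gaussian part of the statistic may be far too small to smooth a lattice law. The main point of the proof is that \A{P${}_s$} itself replaces Cram\'er's condition. A coefficient can only be large if the subsequent coefficients and the noise carry a large variance, and this variance forces the characteristic function to decay.

\subsection{Explicit controls on the scalar statistics}
Set
$$\eta:=s^{\beta-1},\qquad u:=s^{-\frac{\beta-1}{p-2}},\qquad \delta:=\frac12-\frac{\beta-1}{p-2}>0,$$
so that $u^{2-p}=\eta$ and $u\sqrt s=s^\delta$. Let $\widetilde X_1,\dots,\widetilde X_N$ be i.i.d.\ with the law of $X_1$ given $|X_1|\le u$, and independent of $\Xi$. Let $v$ be their variance and $\xi_k:=(\widetilde X_k-\E\widetilde X_k)/\sqrt v$.

\begin{lemme}[Truncation]\label{TRUNC}
We have $\P[|X_1|>u]+|1-v|\le C\eta$ and $|\xi_1|\le2u$. For all $l\ge3$,
\begin{equation}\label{CUM}
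|\kappa_l(\xi_1)|\,s^{(l-2)/2}\le C_l\sqrt\eta .
\end{equation}
Moreover, with $v':=\min(v,1)$,
\begin{equation}\label{RED}
I(X;X+\Xi)\ge\P[|X_1|\le u]\;I\big(\xi;\xi+\Xi/\sqrt{v'}\big).
\end{equation}
\end{lemme}

\begin{lemme}[Decay of the characteristic function]\label{CHAR}
Under \A{P${}_s$}, for all $b\in\R^N$ and $1\le j\le N+1$,
$$\Big|\E\exp\Big(i\sum_{k\ge j}b_k\xi_k+i\langle b,\Xi\rangle\Big)\Big|\le\exp\Big(-\frac13\min\Big(Q_j(b),\frac{s^{-2\delta}}4\Big)\Big).$$
\end{lemme}

\begin{lemme}[Entropy increment]\label{INC}
Assume \A{P${}_s$}. Let $1\le j\le N$ and let $b$ satisfy $Q_{j+1}(b)=1$. With an independent standard Gaussian variable $G$, define
$$R:=\sum_{k>j}b_k\xi_k+\langle b,\Xi\rangle+\sqrt\eta\,G,\qquad T:=b_j\xi_j+R.$$
Then $|D(T)-D(R)|\le Cs^\beta$.
\end{lemme}

\noindent\textbf{Proof of Theorem \ref{ENTROPY}.}
Let $U:=\xi+\Xi$. For each $j$, choose $b$ with $Q_{j+1}(b)=1$ and $b_j^2=s_j$, and let $R,T$ be as in Lemma \ref{INC}. We have $T=\langle b,U\rangle-\sum_{k<j}b_k\xi_k+\sqrt\eta\,G$. By independence of the inputs and data processing,
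\begin{align*}
I(\xi_j;U\,|\,\xi_1,\dots,\xi_{j-1})&\ge I(\xi_j;T)=h(T)-h(R)\\
&=\frac12\log\Big(1+\frac{s_j}{1+\eta}\Big)-D(T)+D(R)\ge\frac12\log(1+s_j)-Cs^\beta,
\end{align*}
where we used $\eta s=s^\beta$. The chain rule and \eqref{DET} give
$$I(\xi;\xi+\Xi)\ge\mathcal G(\Sigma)-CNs^\beta.$$
We apply this inequality to $\Sigma/v'\ge\Sigma$, which also satisfies \A{P${}_s$}. By concavity of the logarithm, $\mathcal G(\Sigma/v')\ge v'\mathcal G(\Sigma)$. Lemma \ref{TRUNC} then yields
$$I(X;X+\Xi)\ge(1-C\eta)\,\mathcal G(\Sigma)-CNs^\beta.$$
Since $\eta\,\mathcal G(\Sigma)\le Ns^\beta/2$, the theorem follows from \eqref{GAP}.\hfill$\square$

\subsection{Proof of the Technical Lemmas}\leavevmode

\noindent\textbf{Proof of Lemma \ref{TRUNC}.}
We have $\P[|X_1|>u]\le Cu^{-p}$ and $|\E\widetilde X_1^l-\E X_1^l|\le Cu^{l-p}$ for integers $1\le l\le p$. The first two claims follow.

If $3\le l<\beta+1$, the cumulant $\kappa_l(\widetilde X_1)$ is a polynomial in the first $l$ moments, and this polynomial vanishes at the Gaussian moments. Thus $|\kappa_l(\xi_1)|\le C_lu^{l-p}$. If $l\ge\beta+1$, we use
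$$|\kappa_l(\xi_1)|\le C_l\E|\xi_1|^l\le C_l\max(1,u^{l-p})\quad\text{and}\quad s^{(l-2)/2}\le\sqrt\eta.$$
In both cases \eqref{CUM} follows from $u^{l-p}s^{(l-2)/2}=\eta s^{\delta(l-2)}\le\sqrt\eta$.

For \eqref{RED}, let $\mathcal H:=\{k:|X_k|>u\}$ and $\widetilde U:=\widetilde X+\Xi$. The pair $(\mathcal H,X_{\mathcal H})$ is a function of $X$, so
$$I(X;X+\Xi)\ge I(X;X+\Xi\,|\,\mathcal H,X_{\mathcal H})=\sum_{A}\P[\mathcal H=A]\;I(\widetilde X_{A^c};\widetilde U\,|\,\widetilde X_A).$$
For $k\notin B$, independence gives $I(\widetilde X_k;\widetilde U|\widetilde X_B)=I(\widetilde X_k;\widetilde U,\widetilde X_B)$, which increases with the index set $B$. By the chain rule,
$$I(\widetilde X_{A^c};\widetilde U\,|\,\widetilde X_A)\ge\sum_{k\notin A}I(\widetilde X_k;\widetilde U\,|\,\widetilde X_1,\dots,\widetilde X_{k-1}).$$
Averaging over $A$, we obtain $I(X;X+\Xi)\ge\P[|X_1|\le u]\,I(\widetilde X;\widetilde U)$. Finally, $I(\widetilde X;\widetilde U)=I(\xi;\xi+\Xi/\sqrt v)$. Replacing $v$ by $v'$ adds independent noise, which cannot increase the information.\hfill$\square$

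\medskip
\noindent\textbf{Proof of Lemma \ref{CHAR}.}
For $|t|\le1/(2u)$, Taylor's formula gives
$$|\E e^{it\xi_1}|\le1-\frac{t^2}2+\frac{2u|t|^3}6\le e^{-t^2/3}.$$
If $|b_k|\le1/(2u)$ for all $k\ge j$, the modulus to be estimated is thus at most $e^{-Q_j(b)/3}$.

Otherwise, let $k\ge j$ be the \emph{largest} index such that $|b_k|>1/(2u)$. We keep only the Gaussian factor and the factors of index larger than $k$. The modulus is then at most $e^{-Q_{k+1}(b)/3}$. By \A{P${}_s$},
$$Q_{k+1}(b)\ge\frac{b_k^2}s\ge\frac1{4u^2s}=\frac{s^{-2\delta}}4,$$
which completes the proof.\hfill$\square$

\medskip
\noindent\textbf{Proof of Lemma \ref{INC}.}
For $k\ge j$ we have $b_k^2\le sQ_{k+1}(b)\le s$. The variances $1+\eta$ of $R$ and $1+\eta+b_j^2$ of $T$ belong to $[1,3]$ and differ by at most $s$. Let $\bar R,\bar T$ be these variables rescaled to unit variance, and let $V$ be either of them. Then $V$ is the sum of a centered Gaussian variable and an independent term $\sum_kc_k\xi_k$, with $|c_k|\le\sqrt s$ and $\sum_k c_k^2\le1$.

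For $l\ge3$ we have $\sum_{k>j}|b_k|^l\le s^{(l-2)/2}$ and $|b_j|^l\le s^{l/2}$. Hence \eqref{CUM} gives
\begin{equation}\label{CUMV}
|\kappa_l(V)|\le C_l\sqrt\eta,\qquad|\kappa_l(\bar T)-\kappa_l(\bar R)|\le C_l\,s\sqrt\eta .
\end{equation}

\noindent$\bullet$ \textit{Expansion of the characteristic function.}
Let $\chi(t):=\E e^{itV}$ and $\ell:=\log(1/s)$. By Lemma \ref{CHAR},
$$|\chi(t)|\le\exp\Big(-\frac{\min(t^2,s^{-2\delta})}{12}-\frac{\eta t^2}6\Big).$$
Consequently
\begin{equation}\label{HIGH}
\int_{|t|>\ell}|\chi(t)|dt\le C\eta^{-1/2}e^{-\ell^2/12}=O(s^{5\beta}).
\end{equation}

Fix an integer $S\ge4$ such that both $\delta(S-1)$ and $(\beta-1)(S+1)/2$ exceed $5\beta+1$. For complex $z$ with $|z|\le1/(4u)$, we have $|\E e^{iz\xi_1}-1|\le|z|^2$. On this disc, $\log\E e^{iz\xi_1}$ is therefore analytic and bounded in modulus by $2|z|^2$. By Cauchy's estimates, its Taylor remainder after degree $S$ is at most $4|z|^2(4u|z|)^{S-1}$ when $|z|\le1/(8u)$.

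Take $z=c_kt$ with $|t|\le\ell$, so that $u|z|\le s^\delta\ell$, and sum over $k$. We get
$$\chi(t)=\exp\Big(-\frac{t^2}2+P(t)+O(s^{5\beta+1})\Big),\qquad P(t):=\sum_{l=3}^S\kappa_l(V)\frac{(it)^l}{l!}.$$
Since $|P(t)|\le C\sqrt\eta\,\ell^S$, it follows that
\begin{equation}\label{LOWF}
\chi(t)=e^{-t^2/2}\sum_{m=0}^S\frac{P(t)^m}{m!}+O(s^{5\beta+1}),\qquad|t|\le\ell .
\end{equation}

\noindent$\bullet$ \textit{Expansion of the density.}
Let $\phi$ be the standard Gaussian density and $p_V$ the density of $V$. The main term in \eqref{LOWF} is the Fourier transform of $\phi(1+q_V)$, where $q_V$ is a real polynomial of degree at most $S^2$ with $\int\phi q_V=0$. The coefficients of $q_V$ are fixed polynomials, without constant term, in $\kappa_3(V),\dots,\kappa_S(V)$. By \eqref{CUMV},
\begin{equation}\label{POLY}
|q_V(x)|\le C\sqrt\eta\,(1+|x|)^{S^2},\qquad|q_{\bar T}(x)-q_{\bar R}(x)|\le Cs\sqrt\eta\,(1+|x|)^{S^2}.
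\end{equation}
The modulus of the main term in \eqref{LOWF} has integral $O(s^{5\beta})$ over $\{|t|>\ell\}$. Fourier inversion, \eqref{HIGH} and \eqref{LOWF} thus give
\begin{equation}\label{DENS}
\sup_x|p_V(x)-\phi(x)(1+q_V(x))|\le Cs^{5\beta}.
\end{equation}

\noindent$\bullet$ \textit{Expansion of the entropy.}
We have $D(V)=\int\phi\,\psi(p_V/\phi-1)$, where $\psi(y):=(1+y)\log(1+y)-y\ge0$. Let $J:=\{x:e^{-x^2/2}\ge s^{4\beta}\}$. Integrating \eqref{DENS} over $J$, and using \eqref{POLY} and $\int\phi q_V=0$, we get $\P[V\notin J]=O(s^{3\beta})$.

By \eqref{DENS}, $p_V\le C$, so that
$$0\le\phi\,\psi(p_V/\phi-1)\le C(1+x^2)p_V+\phi.$$
Also $\E V^4=3+\kappa_4(V)\le C$. By the Cauchy--Schwarz inequality, the contribution of $J^c$ to $D(V)$ is $O(s^{\beta})$.

On $J$ we have $|q_V|\le1/4$ and $p_V/\phi-1=q_V+O(s^\beta)$. Since $|\psi'(y)|\le2|y|$ for $|y|\le1/2$, we obtain $D(V)=\int_J\phi\,\psi(q_V)+O(s^\beta)$. Finally, by \eqref{POLY},
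$$|D(T)-D(R)|\le2\int\phi\,(|q_{\bar T}|+|q_{\bar R}|)\,|q_{\bar T}-q_{\bar R}|+Cs^\beta\le Cs\eta+Cs^\beta,$$
and $s\eta=s^\beta$.\hfill$\square$

\section{Construction of the coupling (Proof of Theorem \ref{UP})}\label{COUP}

\subsection{From entropy to transport}
We add Gaussian noise at a sequence of increasing levels. We then remove it one level at a time, and pay for each step with a transport inequality. Bobkov \cite{Bo13} combined smoothing, entropy and transport for a single sum. The concatenation of conditional couplings follows Marton \cite{Ma}, and a related use of Gaussian observations appears in Eldan, Mikulincer and Zhai \cite{EMZ}.

Order $\Lambda_n$ lexicographically and put $N:=n^d$. For a bounded, even and real function $\sigma$ on $\T^d$, let $T_n(\sigma)$ be the symmetric matrix such that $\langle b,T_n(\sigma)b\rangle=\int\sigma|\widehat b|^2$ for real $b$ supported in $\Lambda_n$. The first two lemmas are forms of the limit theorem and of the prediction formula of Szeg\H o, see \cite{GS,HL}. We include their short proofs. The Hilbert--Schmidt norm is denoted by $\|\cdot\|_{HS}$.

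\begin{lemme}[Toeplitz matrices]\label{TOEP}
If $F$ is continuous on a compact interval containing the range of $\sigma$, then $\|F(T_n(\sigma))-T_n(F\circ\sigma)\|_{HS}^2=o(N)$. In particular, $N^{-1}\Tr F(T_n(\sigma))\to\int F\circ\sigma$.
\end{lemme}

\begin{lemme}[Prediction]\label{PRED}
Assume that $\sigma>0$ a.e.\ and $\gamma:=\int\log(1+1/\sigma)<+\infty$. For every $n$, the matrix $T_n(\sigma)$ is positive definite and satisfies \A{P${}_s$} with $s=e^\gamma-1$.
\end{lemme}

\begin{lemme}[Multiscale coupling]\label{MULTI}
Let $m:=\beta+1$ and let $A$ be a symmetric $N\times N$ matrix with $0<A\le\mathrm{Id}$. Let $X\in\R^N$ be centered with identity covariance, and let $\Xi_j\sim\mathcal N(0,(2^jA)^m)$ be independent of $X$. Assume that
$$D(X+\Xi_j)\le K_0N2^{-j\beta},\qquad j\ge0.$$
Then $X$ can be coupled with $Y\sim\mathcal N(0,\mathrm{Id})$ in such a way that
$$\forall t>0,\qquad\E\big|\mathbf 1_{[0,t]}(A)(X-Y)\big|^2\le K_1Nt^\beta,$$
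where $K_1$ depends only on $K_0$ and $\beta$.
\end{lemme}

\noindent\textbf{Proof of Theorem \ref{UP}.}
Define the even function $\tau(\omega):=|\{w\ge w(\omega)\}|\in[0,1]$. The set $\{\tau\le t\}$ is an increasing union of sets $\{w\ge y\}$ of measure at most $t$, so $|\{\tau\le t\}|\le t$. In particular $\tau>0$ a.e. Moreover, $\tau\le|\{w>\lambda\}|$ on $\{w>\lambda\}$. It is therefore enough to find a stationary coupling such that
\begin{equation}\label{GOAL}
\int_{\{\tau\le t\}}f\le Kt^\beta,\qquad t>0.
\end{equation}

\noindent$\bullet$ \textit{Coupling in a box.}
Let $m=\beta+1$ and $A:=T_n(\tau^m)^{1/m}$. Then $0<A\le\mathrm{Id}$ and $(2^jA)^m=T_n(\sigma_j)$, with $\sigma_j:=(2^j\tau)^m$. Since $|\{\tau\le t\}|\le t$,
$$\int\log(1+1/\sigma_j)\le\int_0^1\log\big(1+(2^jt)^{-m}\big)dt\le2^{-j}\int_0^{+\infty}\log(1+x^{-m})dx .$$
By Lemma \ref{PRED}, $T_n(\sigma_j)$ satisfies \A{P${}_s$} with $s=C2^{-j}$. Theorem \ref{ENTROPY} shows that Lemma \ref{MULTI} applies, with $K_0$ independent of $n$, $d$ and $w$. We obtain a coupling on $\Lambda_n$. Its error $Z^n$ is centered, with covariance at most $4\,\mathrm{Id}$.

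\smallskip
\noindent$\bullet$ \textit{Passage to the limit.}
Tile $\Z^d$ by translates of $\Lambda_n$ and put independent copies of this coupling on the tiles. Then shift the whole configuration by an independent uniform element of $\Lambda_n$. The result is a stationary coupling, whose error has spectral density $f_n=N^{-1}\E|\widehat{Z^n}|^2\le4$.

Since the marginals are fixed, a subsequence converges weakly to a stationary coupling, with spectral density $f$. The covariances converge by uniform integrability. As $0\le f_n\le4$, it follows that $\int gf_n\to\int gf$ along this subsequence for all $g\in L^1(\T^d)$.

Fix $t>0$ and a continuous $F$ on $[0,1]$ with $\mathbf 1_{[0,t^m]}\le F\le\mathbf 1_{[0,(2t)^m]}$. For any matrix $M$, we have $|\E\langle Z^n,MZ^n\rangle|\le4\sqrt N\|M\|_{HS}$. Lemmas \ref{TOEP} and \ref{MULTI} therefore give
\begin{align*}
\int F(\tau^m)f_n&=\frac1N\E\langle Z^n,T_n(F(\tau^m))Z^n\rangle\\
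&=\frac1N\E\langle Z^n,F(A^m)Z^n\rangle+o(1)\le K_1(2t)^\beta+o(1).
\end{align*}
The subsequence does not depend on $t$, so \eqref{GOAL} follows. The bound on $\varrho(w)$ is obtained by integrating \eqref{LEVEL} in $\lambda$.\hfill$\square$

\subsection{Proof of the Technical Lemmas}\leavevmode

\noindent\textbf{Proof of Lemma \ref{TOEP}.}
The spectrum of $T_n(\sigma)$ lies in $[\inf\sigma,\sup\sigma]$, and $\|T_n(\sigma)\|_{HS}^2\le N\int\sigma^2$. If $\sigma,\sigma'$ are trigonometric polynomials, the matrix $T_n(\sigma)T_n(\sigma')-T_n(\sigma\sigma')$ has bounded entries, of which $o(N)$ are non-zero. Its squared Hilbert--Schmidt norm is thus $o(N)$.

The two bounds above extend this conclusion to bounded $\sigma,\sigma'$, because their Fej\'er means are uniformly bounded and converge in $L^2$. The first claim follows for polynomial $F$ by induction on the degree, and for continuous $F$ by uniform approximation. The second one follows from $|\Tr M|\le\sqrt N\|M\|_{HS}$.\hfill$\square$

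\medskip
\noindent\textbf{Proof of Lemma \ref{PRED}.}
Positive definiteness is clear. Assume first that $\inf\sigma>0$. For a finite set $\Lambda\subset\Z^d$ and $k\in\Lambda$, let $s(k,\Lambda)$ be the maximum of
$$b_k^2\Big/\Big(\sum_{j>k}b_j^2+\int\sigma|\widehat b|^2\Big)$$
over non-zero $b$ supported in $\Lambda$, the order being lexicographic. This quantity is translation invariant and increases with $\Lambda$. By the identity in \eqref{DET} and Lemma \ref{TOEP},
$$\frac1N\sum_{k'\in\Lambda_n}\log\big(1+s(k',\Lambda_n)\big)=\frac1N\log\det\big(\mathrm{Id}+T_n(\sigma)^{-1}\big)\longrightarrow\gamma .$$
Fix $(k,\Lambda)$. All but $o(N)$ sites $k'\in\Lambda_n$ satisfy $\Lambda-k+k'\subset\Lambda_n$, and hence $s(k',\Lambda_n)\ge s(k,\Lambda)$. Thus $\log(1+s(k,\Lambda))\le\gamma$, which is the claim.

In general, apply this result to $\sigma+\varepsilon$. We get $b_k^2\le(e^\gamma-1)(Q_{k+1}(b)+\varepsilon|b|^2)$, and we let $\varepsilon\to0$.\hfill$\square$

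\medskip
\noindent\textbf{Proof of Lemma \ref{MULTI}.}
We use Talagrand's inequality \cite{Ta} in the following form. If $B$ is positive definite and $\nu$ is a probability measure on $\R^N$, there is a coupling of $U\sim\nu$ and $G\sim\mathcal N(0,B)$ such that
\begin{equation}\label{TAL}
\E|B^{-1/2}(U-G)|^2\le2H\big(\nu\,|\,\mathcal N(0,B)\big).
\end{equation}
The coupling can be chosen measurably in $\nu$, see \cite[Corollary 5.22]{Vi}.

Choose $J\ge1$ such that $2^JA\ge\mathrm{Id}$, and realize $(\Xi_j)_{0\le j\le J}$ with independent increments. Put
$$\Gamma_j:=\mathrm{Id}+(2^jA)^m,\qquad U_j:=\Gamma_j^{-1}(X+\Xi_j),\qquad U_{J+1}:=0.$$
Define the positive definite matrices $B_j:=\Gamma_j^{-1}-\Gamma_{j+1}^{-1}$ for $j<J$, and $B_J:=\Gamma_J^{-1}$.

Let $U_j^*$ be the same variables when $X$ is standard Gaussian. For $j<J$, both the covariance of $U_{j+1}^*$ and its cross covariance with $U_j^*$ equal $\Gamma_{j+1}^{-1}$. Hence, for all $j\le J$, the increment $U_j^*-U_{j+1}^*$ has law $\mathcal N(0,B_j)$ and is independent of $U_{j+1}^*$.

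The transition from level $j$ to level $j+1$ is the same in both models. The relative entropy of $(U_j,U_{j+1})$ with respect to $(U_j^*,U_{j+1}^*)$ is therefore $D(X+\Xi_j)$. Let $\nu_j(x,\cdot)$ be the law of $U_j-U_{j+1}$ given $U_{j+1}=x$. The chain rule, applied in the reverse order, gives
\begin{equation}\label{COND}
\E\,H\big(\nu_j(U_{j+1},\cdot)\,|\,\mathcal N(0,B_j)\big)\le D(X+\Xi_j)\le K_0N2^{-j\beta}.
\end{equation}

We now redraw $U_J,\dots,U_0$ in this order. At step $j$, conditionally on the previous steps, we draw $(U_j-U_{j+1},G_j)$ from the coupling \eqref{TAL} of $\nu_j(U_{j+1},\cdot)$ and $\mathcal N(0,B_j)$. Each $U_j$ keeps its law. The $G_j$ are independent, since their conditional laws do not depend on the previous steps. By \eqref{COND},
$$U_j-U_{j+1}=G_j+B_j^{1/2}E_j,\qquad\E|E_j|^2\le2K_0N2^{-j\beta}.$$

The vector $\Gamma_0U_0$ has the law of $X+\Xi_0$. Since $\sum_jB_j=\Gamma_0^{-1}$, the vector $\Gamma_0\sum_jG_j$ has law $\mathcal N(0,\Gamma_0)$. Sampling from the conditional laws, we may write them as $X+\Xi_0$ and $Y+\Xi_0'$, where $X$ and $Y$ have the required laws and $\Xi_0,\Xi_0'\sim\mathcal N(0,A^m)$. Thus
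$$X-Y=\Gamma_0\sum_{j=0}^JB_j^{1/2}E_j-\Xi_0+\Xi_0'.$$

Let $0<t\le1$ and $\Pi:=\mathbf 1_{[0,t]}(A)$. All the matrices involved are functions of $A$. In operator norm, $\|\Gamma_0\|\le2$ and
$$\|\Pi B_j\|\le\min\big(1,(2^{j+1}t)^m\big).$$
For $j<J$ this follows from $B_j\le\mathrm{Id}-\Gamma_{j+1}^{-1}$. For $j=J$ it holds because $\Pi=0$ unless $2^Jt\ge1$. Also $\E|\Pi\Xi_0|^2=\E|\Pi\Xi_0'|^2\le Nt^m$. By Minkowski's inequality,
$$\big(\E|\Pi(X-Y)|^2\big)^{1/2}\le2\sqrt{2K_0N}\sum_{j\ge0}2^{-j\beta/2}\min\big(1,(2^{j+1}t)^{m/2}\big)+2\sqrt N\,t^{m/2}.$$
As $m>\beta$, the series is at most $C_\beta t^{\beta/2}$. This proves the claim for $t\le1$. The case $t>1$ follows from $t=1$.\hfill$\square$

\section{Lower bounds (Proof of Theorem \ref{DOWN})}\label{LOW}
From now on, constants in lower bounds may also depend on $d$.

\begin{lemme}\label{TEST}
Assume \A{N${}_r$}. There is $c=c(\mu)>0$ such that, if $0\le b_k\le c$ and $\sum_k b_k^2\le1$, then
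$$\Big|\E e^{i\sum_kb_kX_k}-\E e^{i\sum_kb_kY_k}\Big|\ge c\sum_kb_k^r .$$
\end{lemme}
\begin{proof}
As $t\to0$, we have $\log\E e^{itX_0}=-t^2/2+\kappa_r(X_0)(it)^r/r!+o(|t|^r)$, with $\kappa_r(X_0)\neq0$. As $\max_kb_k\to0$, the ratio of the two expectations is thus
$$\exp\Big(\big(\kappa_r(X_0)i^r/r!+o(1)\big)\sum_kb_k^r\Big),$$
and $\sum_kb_k^r\le\max_kb_k^{r-2}\to0$. The Gaussian expectation is at least $e^{-1/2}$, and the claim follows.
\end{proof}

Fix a non-negative Schwartz function $\varphi$ on $\R^d$ with $\varphi(0)>0$, whose Fourier transform is supported in $(-1,1)^d$. For small $\varepsilon$, put $L:=\varepsilon^{-d}$ and let $b_k$ be the positive multiple of $\varphi(\varepsilon k)$ such that $\sum_kb_k^2=1$. Then $b_k\le CL^{-1/2}$ for all $k$, and $b_k\ge cL^{-1/2}$ for at least $cL$ indices. By Poisson summation, $\widehat b$ is supported in $\B_\varepsilon$. Moreover $|\widehat b|\le\sum_kb_k\le C\sqrt L$. With $V:=\sum_kb_kX_k$ and $G:=\sum_kb_kY_k$, identity \eqref{SPEC} gives
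\begin{equation}\label{BAND}
\E|V-G|^2\le CL\int_{\B_\varepsilon}f .
\end{equation}

\noindent$(a)$ By Lemma \ref{TEST}, $\E|V-G|\ge|\E e^{iV}-\E e^{iG}|\ge cL^{1-r/2}$. Hence \eqref{BAND} yields $\int_{\B_\varepsilon}f\ge cL^{1-r}$ for $\varepsilon\le\varepsilon_0(\mu,d)$. Larger values of $\varepsilon$ follow by monotonicity.

\smallskip
\noindent$(b)$ Here \eqref{BAND} gives $\E|V-G|^2\le CL^{1-\beta}$. Since $G$ is standard Gaussian, $\P[|V|>2\log L]\le CL^{1-\beta}$. Let $X^\circ$ be the difference of two independent copies of $X$. L\'evy's inequality for sums of independent symmetric variables yields
$$\P\Big[\sup_k|b_kX_k^\circ|>4\log L\Big]\le2\,\P\Big[\Big|\sum_kb_kX^\circ_k\Big|>4\log L\Big]\le CL^{1-\beta}.$$
The left side is at least $1-(1-\pi_L)^{cL}$, where $\pi_L:=\P[|X_0^\circ|>C\sqrt L\log L]$. The right side tends to zero, so $\pi_L\le CL^{-\beta}$ for all large $L$. Thus $X_0^\circ$, and hence $X_0$, has finite moments of every order smaller than $2\beta$.\hfill$\square$

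\section{Applications}\label{APP}

\subsection{Information rates (Proof of Theorem \ref{RATE})}
Let $N=n^d$. For a positive semidefinite matrix $M$, write $I_M:=I(X;M^{1/2}X+W)$, with $X$ and $W$ restricted to $\Lambda_n$. Projecting the output onto the range of the filter, we see that the information in the definition of $\mathcal I(a)$ is $I_M$ for $M=T_n(|\widehat a|^2)$.

\smallskip
\noindent$(a)$ We have $I_M\le\frac12\log\det(\mathrm{Id}+M)$, so $\mathcal I(a)\le\mathcal C(a)$ by Lemma \ref{TOEP}.

Let $\varepsilon>0$ and $\sigma:=(|\widehat a|^2+\varepsilon)^{-1}$. Replacing $M$ by $M+\varepsilon\,\mathrm{Id}=T_n(1/\sigma)$ amounts to adding an observation $\sqrt\varepsilon X+W'$ with independent noise. Hence $I_{T_n(1/\sigma)}\le I_M+N\varepsilon/2$. The Cauchy--Schwarz inequality
$$\langle b,b'\rangle^2\le\langle b,T_n(\sigma)b\rangle\,\langle b',T_n(1/\sigma)b'\rangle$$
shows that $T_n(1/\sigma)^{-1}\le T_n(\sigma)$. With $\Xi\sim\mathcal N(0,T_n(\sigma))$, we therefore get from \eqref{GAP}, Lemma \ref{PRED} and Theorem \ref{ENTROPY}
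$$I_M+\frac{N\varepsilon}2\ge I(X;X+\Xi)\ge\mathcal G(T_n(\sigma))-KN(e^\gamma-1)^\beta,\qquad\gamma=\int\log(1+|\widehat a|^2+\varepsilon).$$
Divide by $N$, let $n\to+\infty$ using Lemma \ref{TOEP}, and then let $\varepsilon\to0$. We obtain
$$\mathcal I(a)\ge\mathcal C(a)-K(e^{2\mathcal C(a)}-1)^\beta.$$
This is the claim when $\mathcal C(a)\le1$. Otherwise it follows from $\mathcal I(a)\ge0$.

\smallskip
\noindent$(b)$ By Parseval's identity, $\mathcal C(a^L)\le1/(2L)$. Let $O=(O_k)_{1\le k<n+L}$ be the part of the output which depends on the inputs. Then
$$I_M=\frac12\log\det(\mathrm{Id}+M)-D(O).$$
For $1\le j\le n/(2L)$, set $V_j:=L^{-1/2}\sum_{(2j-1)L<k\le2jL}O_k$. These statistics involve disjoint sets of inputs. They are i.i.d., both for inputs with law $\mu$ and for Gaussian inputs. By data processing, $D(O)\ge\lfloor n/(2L)\rfloor D(V_1)$.

Now $V_1=\sum_{k=1}^{2L}b_kX_k+G$, where $G$ is an independent standard Gaussian variable, $0\le b_k\le L^{-1/2}$ and $\sum_kb_k=\sqrt L$. Thus $\sum_kb_k^2\le1$ and, by H\"older's inequality, $\sum_kb_k^r\ge2^{1-r}L^{1-r/2}$. Pinsker's inequality and Lemma \ref{TEST} give, for large $L$,
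$$D(V_1)\ge\frac12\big|\E e^{iV_1}-\E e^{iV_1^*}\big|^2\ge cL^{2-r}.$$
By Lemma \ref{TOEP}, $\mathcal C(a^L)-\mathcal I(a^L)\ge cL^{1-r}/2\ge c\,\mathcal C(a^L)^{r-1}$.\hfill$\square$

\subsection{Weighted sums without Cram\'er's condition}

\begin{coro}
Under \A{M${}_\beta$}, there is one stationary coupling such that, for all $\varphi\in C_c^\infty(\R^d)$ and all $n\ge1$,
$$\E\Big|n^{-d/2}\sum_k\varphi(k/n)(X_k-Y_k)\Big|^2\le C_\varphi\,n^{-d(\beta-1)}.$$
\end{coro}
\begin{proof}
Theorem \ref{UP} with $w=1/|\omega|_\infty$ gives $\int_{\B_\varepsilon}f\le K(2\varepsilon)^{d\beta}$ for all $\varepsilon$. For $a_k=n^{-d/2}\varphi(k/n)$, Poisson summation yields $|\widehat a(\omega)|^2\le C_\varphi n^d(1+n|\omega|_\infty)^{-d\beta-1}$ on $\T^d$. It remains to split the integral in \eqref{SPEC} into dyadic shells.
\end{proof}

For symmetric signs on $\Z$ the error is $O(n^{-2})$, to be compared with the bound $O((\log n)^2/n)$ derived from Theorem \ref{KMT}. For a bounded lattice law with enough Gaussian moments, it is smaller than any prescribed power of $n$.

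\subsection{Iterated sums and the discrete Poisson equation}
Let $(\mathcal Lg)_k:=\sum_ja_jg_{k+j}$, where $a\neq0$ is real and finitely supported. We say that $\mathcal Lg=X-Y$ is \emph{solvable} if it holds for some stationary triple $(X,Y,g)$ with $\E g_0^2<+\infty$. Denote by $\nabla$ the difference operator on $\Z$ and by $\Delta$ the discrete Laplacian on $\Z^d$.

\begin{coro}
Assume \A{N${}_r$} and \A{M${}_{r-1}$}.
\begin{trivlist}
\item[$(a)$] For $d=1$ and an integer $m\ge1$, the equation $\nabla^mg=X-Y$ is solvable if and only if the first $2m+1$ moments of $\mu$ are Gaussian.
\item[$(b)$] The equation $\Delta g=X-Y$ is solvable if and only if $d(r-1)>4$.
\end{trivlist}
\end{coro}
\begin{proof}
If $\mathcal Lg=X-Y$, the spectral measure of $X-Y$ is $|\widehat a|^2$ times that of $g$. Since $\widehat a\neq0$ a.e., we get $\int|\widehat a|^{-2}f\le\E g_0^2$.

Conversely, suppose that $\int|\widehat a|^{-2}f<+\infty$ for some stationary coupling. The map $\widehat b\mapsto\sum_kb_kZ_k$ extends to an isometry on $L^2(f\,d\omega)$. Let $g_0$ be the image of $1/\widehat a$, and let $g_k$ be its translates. The triple $(X,Y,g)$ is stationary. Moreover, $(\mathcal Lg)_0$ is the image of the constant $1$, that is $Z_0$.

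Solvability is thus equivalent to $\varrho(|\widehat a|^{-2})<+\infty$. Here $|\widehat a|^{-2}$ is comparable to $|\omega|_\infty^{-2\alpha}$, with $\alpha=m$ in case $(a)$ and $\alpha=2$ in case $(b)$. By Corollary \ref{EXACT}, the cost is finite exactly when $\int_1^{+\infty}\lambda^{-d(r-1)/(2\alpha)}d\lambda<+\infty$, that is when $2\alpha<d(r-1)$.
\end{proof}

In case $(a)$, the $m$-fold partial sums of $X$ and $Y$ differ by a stationary square integrable sequence, up to a random polynomial of degree less than $m$ which accounts for the initial conditions. In case $(b)$, the condition always holds when $d\ge3$. It requires a vanishing third moment when $d=2$, and five Gaussian moments when $d=1$.

\end{document}
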